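\documentclass[reqno,a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\G}{\Gamma}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\one}{\mathbf 1}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}
\title{Neumaier's theorem for co-edge-regular graphs with four eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend Neumaier's theorem on strongly regular graphs with fixed smallest eigenvalue to all co-edge-regular graphs with four distinct eigenvalues. Such an extension was known only for graphs of level $2$. If the smallest eigenvalue is at least $-\lambda$ and the valency is large, it follows that the level is at most $(\lambda+3)/2$, which is sharp for infinitely many $\lambda$, and that level at least $3$ forces $-1$ to be an eigenvalue. The same method gives the optimal bound $c\leq\lambda^2$, asked for by Koolen, Gebremichel, Yang and Yang, for sesqui-regular graphs with any bounded number of distinct eigenvalues.
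\end{abstract}

\section{Introduction}\label{sec:intro}

By a graph we mean a finite simple graph. Its eigenvalues are those of its adjacency matrix $A$, and $\lmin$ is the smallest of them. We write $x\sim y$ for adjacency, and a \emph{nonadjacent pair} always consists of two distinct vertices. The symbols $I$, $J$, $\one$ and $\one_X$ stand for the identity matrix, an all-ones matrix, an all-ones vector and the characteristic vector of a set $X$. We put $\mathbf e_x=\one_{\{x\}}$.

Let $\G$ be a $k$-regular graph on $n$ vertices. If any two vertices at distance two have exactly $c$ common neighbors, then $\G$ is called \emph{sesqui-regular} with parameters $(n,k,c)$. If this holds for all nonadjacent pairs, then $\G$ is called \emph{co-edge-regular}. The \emph{level} of $\G$ is the number of values taken by the number of common neighbors of two adjacent vertices. The co-edge-regular graphs of level $1$ are the strongly regular graphs, and they have at most three distinct eigenvalues. Neumaier described those with a given smallest eigenvalue.

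\begin{theorem}[{\cite[Theorem~5.1]{Neu}}]\label{thm:neumaier}
Let $m\geq2$ be an integer. All but finitely many connected strongly regular graphs with smallest eigenvalue $-m$ are complete multipartite graphs (with $c=k$), Latin square graphs (with $c=m(m-1)$) or block graphs of Steiner systems (with $c=m^2$).
\end{theorem}

The problem of extending Theorem~\ref{thm:neumaier} to co-edge-regular graphs with four distinct eigenvalues goes back to Hayat, Koolen and Riaz \cite{HKR} and to Tan, Koolen and Xia \cite{TKX}. The latter conjectured that, when $k$ and $n-k$ are large, only grids and clique extensions of strongly regular graphs occur. Ge and Koolen \cite{GK} found two further families. The first, based on \cite{HT}, has level $2$: take the block graph of a resolvable Steiner $2$-design and turn each class of a resolution into a clique. We call these graphs \emph{resolved Steiner graphs}. The second family has level at least $3$. O recently solved the case of level $2$.

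\begin{theorem}[{\cite[Corollary~1.2]{O}}]\label{thm:O}
Let $\lambda\geq2$ be an integer. A sufficiently large connected co-edge-regular graph of level $2$ with exactly four distinct eigenvalues, $\lmin\geq-\lambda$ and $n-k-1>\frac{(\lambda-1)^2}{4}+1$ is a grid, a resolved Steiner graph, or a clique extension of a strongly regular graph.
\end{theorem}

The proof of Theorem~\ref{thm:O} works inside a $3$-class association scheme, which is not available at higher levels. Moreover, van Dam, Ge and Koolen \cite{DGK} gave, for each prime power $q$, an infinite family with four eigenvalues, $\lmin=-2q-1$ and level at least $q+2$. For this reason it is suggested in \cite{O} that no analogue of Theorem~\ref{thm:neumaier} should be expected unless the level is restricted.

We show that there is such an analogue. It needs one new notion.

\begin{definition}\label{def:twisted}
Let $m>r\geq2$ and $\varphi\geq1$ be integers. A graph is \emph{twisted geometric of type $(m,r,\varphi)$} if it has a set of cliques of a common size $\ell>\varphi$, called lines, with vertex-line incidence matrix $N$, such that
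\begin{enumerate}
\item every vertex lies on exactly $r$ lines;
\item every vertex outside a line has exactly $\varphi$ neighbors on it;
\item the matrix $R=NN^{\mathsf T}-A-I$ satisfies $R^2=(m-1)R$ and $RN=(m-1)N$.
\end{enumerate}
\end{definition}

For $m=r$ these conditions would force $R=(r-1)I$ and define the point graph of a partial geometry. The $s$-clique extension of such a point graph is twisted geometric with $m-1=s(r-1)$. We can now state the main theorem.

\begin{theorem}\label{thm:main}
For every integer $\lambda\geq2$ there is a constant $\kappa_1(\lambda)$ with the following property. If $\G$ is a connected co-edge-regular graph with exactly four distinct eigenvalues, $\lmin(\G)\geq-\lambda$ and valency $k\geq\kappa_1(\lambda)$, then $\G$ is one of the following:
\begin{enumerate}
\item the complement of a disjoint union of connected strongly regular graphs with equal parameters;
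\item a grid $K_p\square K_{p'}$ with $p>p'\geq2$;
\item a resolved Steiner graph;
\item a twisted geometric graph of type $(m,r,\varphi)$ with $m\leq\lambda$. In this case the eigenvalues are $k=r\ell-m$, $\ell-\varphi-1$, $-1$ and $-m$, and $c=r\varphi$.
\end{enumerate}
\end{theorem}

Conversely, all these graphs are co-edge-regular with at most four distinct eigenvalues. This is elementary for (i) and (ii); see \cite[Section~4]{GK} for (iii) and Lemma~\ref{lem:twisted} for (iv). Like Theorem~\ref{thm:neumaier}, the result reduces graphs to designs. It does not decide which of those designs exist.

\begin{corollary}\label{cor:level}
A graph $\G$ as in Theorem~\ref{thm:main} has level at most $(\lambda+3)/2$. If its level is at least $3$, then its eigenvalues are integers, $-1$ is one of them, and $\lmin(\G)\leq-5$.
\end{corollary}

The graphs of \cite{DGK} attain this bound on the level for $\lambda=2q+1$.

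Our second result concerns the parameter $c$. The best general bound that we know is due to Koolen, Gebremichel, Yang and Yang.

\begin{theorem}[{\cite[Theorem~1.5]{KGYY}}]\label{thm:KGYY}
Let $\lambda\geq2$ be an integer. A connected sesqui-regular graph with $\lmin\geq-\lambda$ and sufficiently large valency satisfies $c\leq\lambda^2(\lambda-1)$ or $n-k-1\leq\frac{(\lambda-1)^2}{4}+1$.
\end{theorem}

They asked whether $\lambda^2(\lambda-1)$ can be replaced by $\lambda^2$, the value for Steiner systems. This is true for $\lambda=3$ by \cite{YGRYK}, and for graphs with three eigenvalues by Theorem~\ref{thm:neumaier}. We prove it for every $\lambda$ and every bounded number of eigenvalues.

\begin{theorem}\label{thm:c}
For all integers $\lambda\geq2$ and $d\geq3$ there is a constant $\kappa_2(\lambda,d)$ such that every connected sesqui-regular graph with parameters $(n,k,c)$, at most $d$ distinct eigenvalues, $\lmin\geq-\lambda$ and $k\geq\kappa_2(\lambda,d)$ satisfies
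\[
c\leq\lambda^2\quad\text{or}\quad n-k-1\leq\frac{(\lambda-1)^2}{4}+1.
\]
\end{theorem}

We have not been able to remove the dependence on $d$, so the question of \cite{KGYY} remains open in full generality. The constants $\kappa_1$ and $\kappa_2$ are not explicit.

The graphs of level at least $3$ in \cite{GK} are cospectral with clique extensions. The next theorem shows that case (iv) of Theorem~\ref{thm:main} cannot be narrowed to such graphs, even for smallest eigenvalue $-5$.

\begin{theorem}\label{thm:example}
For every prime power $h\geq3$ there is a twisted geometric graph of type $(5,4,4)$ with $(n,k,c)=(12h^2,16h-5,16)$. It has level $3$ and exactly four distinct eigenvalues, and it is not cospectral with the $s$-clique extension of any graph for any $s\geq2$.
\end{theorem}

Our starting point is the method of Yang and Ding \cite{YD} for smallest eigenvalue at least $-3$. They pass to a fat Hoffman graph that obeys the same eigenvalue bound and whose quasi-cliques are cliques. They then constrain its special matrix by splitting the $c$ common neighbors of a vertex and a generic vertex of a large clique. That Hoffman graph is supplied by \cite{KYY,KGYY}, through an argument particular to $-3$. We show that it exists for every $\lambda$ when the number of eigenvalues is bounded, and that its special matrix then inherits the bounded eigenvalues of the graph.

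Section~\ref{sec:prelim} contains the preliminaries, and Section~\ref{sec:special} constructs the Hoffman graph. Theorems~\ref{thm:main}, \ref{thm:c} and~\ref{thm:example} are proved in Sections~\ref{sec:main}, \ref{sec:c} and~\ref{sec:example}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hoffman graphs}

Following Woo and Neumaier \cite{WN}, a \emph{Hoffman graph} is a graph whose vertices are labeled \emph{slim} or \emph{fat}, such that the fat vertices form an independent set and none of them is isolated. It is \emph{fat} if each slim vertex has a fat neighbor. The neighborhood of a fat vertex is its \emph{quasi-clique}. Let $A$ be the adjacency matrix of the graph induced on the slim vertices, and let $N$ be the slim-fat incidence matrix. The \emph{special matrix} is $A-NN^{\mathsf T}$, and its eigenvalues are by definition those of the Hoffman graph.

\subsection{Twisted geometric graphs}

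\begin{lemma}\label{lem:twisted}
Let $\G$ be twisted geometric of type $(m,r,\varphi)$ with lines of size $\ell$.
\begin{enumerate}
\item $\G$ is co-edge-regular with $k=r\ell-m$ and $c=r\varphi$, and
\begin{equation}\label{eq:quadratic}
(A+I)(A+mI)=(\ell-\varphi)NN^{\mathsf T}+cJ.
\end{equation}
\item Its eigenvalues lie in $\{k,\ell-\varphi-1,-1,-m\}$, and $-1$ has multiplicity $n(m-r)/(m-1)$.
\item Its level is at most $(m+3)/2$.
\item If its level is at least $3$, then $m\geq5$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $P=NN^{\mathsf T}$ and $\theta=\ell-\varphi-1\geq0$. Then $A=P-I-R$, $PR=RP=(m-1)P$ and $AN=\theta N+\varphi J$.

(i) From $N\one=r\one$ we get $R\one=(m-1)\one$, and so $A\one=(r\ell-m)\one$. Also $P^2=(A+mI)P=(\theta+m)P+r\varphi J$. Substituting this and $R=P-A-I$ in $A^2=P^2-2mP+I+(m+1)R$ gives \eqref{eq:quadratic}. Lines are cliques, so $P$ vanishes on nonadjacent pairs and $\G$ is co-edge-regular.

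(ii) On the column space of $N$, the eigenvalues of $A$ are $k$ and $\theta$. On its orthogonal complement, which contains $\ker R$, we have $A=-I-R$. Finally, $\rank R=\tr R/(m-1)=n(r-1)/(m-1)$.

(iii) By \eqref{eq:quadratic}, the level is the number of values of $P_{xy}$ on edges $xy$. Clearly $0\leq P_{xy}\leq r$. The positive semidefinite matrix $(m-1)I-R$ has diagonal $m-r$ and $xy$-entry $1-P_{xy}$, so $P_{xy}\leq m-r+1$. Hence $P_{xy}\leq(m+1)/2$.

(iv) For each vertex $x$,
\[
\sum_yR_{xy}(R_{xy}-1)=(m-1)(r-1)-(m-1)=(m-1)(r-2).
\]
Each summand is a nonnegative even integer, so $(m,r)\neq(4,3)$. If $r=2$, then $R$ is a $(0,1)$-matrix, so $P_{xy}\in\{1,2\}$ on edges and the level is at most $2$. All other pairs $(m,r)$ have $m\geq5$.
\end{proof}

\section{The special matrix of a graph with few eigenvalues}\label{sec:special}

Theorems~\ref{thm:main} and~\ref{thm:c} will be proved by examining a sequence of counterexamples. We work in the following setting.

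\begin{assumption}\label{ass:seq}
The integers $\lambda\geq2$ and $d\geq3$ are fixed. The graph $\G$ runs through a sequence of connected sesqui-regular graphs with parameters $(n,k,c)$ and at most $d$ distinct eigenvalues, such that
\[
\lmin(\G)\geq-\lambda,\qquad n-k-1>\frac{(\lambda-1)^2}{4}+1,\qquad k\to\infty.
\]
\end{assumption}

We pass to subsequences freely, and all statements are meant for sufficiently late members of the sequence. The symbols $O(\cdot)$ and $o(\cdot)$ are uniform in all vertices and cliques involved. Matrix estimates are entrywise unless a norm is written.

Since $\G$ is connected and not complete, $c\geq1$. By Theorem~\ref{thm:KGYY} we may take $c$ to be constant. We may also assume that the number of distinct eigenvalues is constant, and that each of them either converges or tends to infinity. We call them \emph{small} and \emph{large} accordingly. Let $b\leq k$ be the least large eigenvalue, and let $F$ be the orthogonal projection onto the sum of the eigenspaces of the small eigenvalues.

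Choose integers $q\to\infty$ so slowly that the Ramsey number $\rho$ for cliques of size $q$ and independent sets of size $\lambda^2+1$ satisfies $\rho^2=o(b)$. A \emph{line} is a maximal clique with at least $q$ vertices. Attaching one fat vertex to each line gives the associated Hoffman graph of \cite{KKY,KGLY}. Let $N$ be the vertex-line incidence matrix, and put
\[
P=NN^{\mathsf T},\qquad S=A-P.
\]
Thus $S$ is the special matrix. It has $S_{xx}=-P_{xx}$, it has $S_{xy}=1-P_{xy}$ for $x\sim y$, and it vanishes on nonadjacent pairs.

For a line $C$ and $x\notin C$, let $\varphi(x,C)$ be the number of neighbors of $x$ on $C$. For $x\in C$ we have
\begin{equation}\label{eq:tau}
(S\one_C)_x=-\tau(x,C),\qquad\text{where}\quad\tau(x,C):=1+\sum_{D\ni x,\ D\neq C}|C\cap D|.
\end{equation}
The next lemma is standard; compare \cite{KGLY}.

\begin{lemma}\label{lem:lines}
Under Assumption~\ref{ass:seq}, the following hold.
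\begin{enumerate}
\item $\varphi(x,C)\leq c$ for $x\notin C$, and two distinct lines share at most $c$ vertices.
\item Every vertex lies on at least one and at most $\lambda^2$ lines.
\item $\|S\|=O(\rho)$, and $(S\one_C)_x=O(1)$ for every vertex $x$ and line $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By maximality, $x$ has a nonneighbor $y\in C$, and every neighbor of $x$ on $C$ is adjacent to $y$. For a second line $D$, apply this to a vertex of $D\setminus C$.

(ii) Suppose that $x$ lies on $\lambda^2+1$ lines. By (i), we can greedily choose pairwise nonadjacent vertices, one on each of these lines and on none of the others. This gives an induced $K_{1,\lambda^2+1}$, whose smallest eigenvalue is less than $-\lambda$, contrary to interlacing. Now consider the neighbors $y$ of $x$ with $P_{xy}=0$. They contain no independent set of size $\lambda^2+1$ and no clique of size $q$, so there are fewer than $\rho$ of them. Since $\rho<k$, the vertex $x$ lies on a line.

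(iii) The entries of $S$ are bounded. Each row has fewer than $\rho$ positive entries and, by (i) and (ii), $O(1)$ negative ones. The last claim follows from (i) if $x\notin C$, and from \eqref{eq:tau} if $x\in C$.
\end{proof}

\begin{proposition}\label{prop:special}
Under Assumption~\ref{ass:seq}, the following hold.
\begin{enumerate}
\item $AF=S+o(1)$.
\item The set $B(x):=\{y:S_{xy}\neq0\}$, which contains $x$, has size $O(1)$. In particular, $\|S\|=O(1)$.
\item Every eigenvalue of $S$ is the limit of a small eigenvalue of $\G$. In particular, $S+\lambda I$ is positive semidefinite, and each vertex lies on at most $\lambda$ lines.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\mathbf g_x=F\mathbf e_x$ and $\beta_x=N^{\mathsf T}\mathbf g_x$. The matrix $A+\lambda I-b(I-F)$ is positive semidefinite, so $\|\mathbf e_x-\mathbf g_x\|^2\leq\lambda/b$. By the choice of $q$,
\begin{equation}\label{eq:beta}
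N\beta_x=A\mathbf g_x-S\mathbf e_x+\varepsilon_x,\qquad\text{where}\quad\|\varepsilon_x\|=\|S(\mathbf e_x-\mathbf g_x)\|=o(1).
\end{equation}
Here $\|A\mathbf g_x\|=O(1)$, so $\|N\beta_x\|=O(\rho)$. Therefore
\begin{equation}\label{eq:betanorm}
\|\beta_x\|^2=(\mathbf g_x,N\beta_x)=(\mathbf e_x,N\beta_x)+o(1)=\sum_{C\ni x}\beta_x(C)+o(1).
\end{equation}
The last sum is at most $\lambda\|\beta_x\|$, and hence $\|\beta_x\|=O(1)$.

Take the inner product of \eqref{eq:beta} with $\one_C$ for any line $C$. Lemma~\ref{lem:lines}(iii) gives
\[
|C|\,\beta_x(C)+\sum_{D\neq C}|C\cap D|\,\beta_x(D)=O\bigl(\sqrt{|C|}\bigr).
\]
Since $\sum_{D\neq C}|C\cap D|^2\leq c\lambda^2|C|$, the sum on the left is $O(\sqrt{|C|})$ by the Cauchy--Schwarz inequality. Thus $\beta_x(C)=O(q^{-1/2})=o(1)$. Now \eqref{eq:beta} gives (i), and \eqref{eq:betanorm} gives $\|\beta_x\|=o(1)$. The matrix $S$ is integral and the columns of $AF$ have bounded norm, so (ii) follows from (i).

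Let $\mathbf v=F\mathbf v$ with $\|\mathbf v\|=O(1)$. By (ii), $\|N^{\mathsf T}\mathbf v\|^2=(\mathbf v,A\mathbf v)-(\mathbf v,S\mathbf v)=O(1)$. Hence, for each vertex $y$,
\[
(A\mathbf v)_y=(\mathbf v,A\mathbf g_y)=(N^{\mathsf T}\mathbf v,\beta_y)+(\mathbf v,S\mathbf g_y)=(S\mathbf v)_y+o(1).
\]
Apply this to $\mathbf v=A^j\mathbf g_x$. By (ii) and induction, $A^jF=S^j+o(1)$ for $0\leq j\leq d$.

The monic polynomial whose roots are the small eigenvalues annihilates $A$ on the image of $F$. Its limit $f$ therefore satisfies $f(S)=o(1)$. The entries of $S^j$ for $j\leq d$ are bounded integers, so the entries of $f(S)$ lie in a fixed finite set. It follows that $f(S)=0$, which proves (iii).
\end{proof}

Computing $P\one=A\one-S\one$ and expanding $A^2=(P+S)^2$, we obtain
\begin{equation}\label{eq:sizes}
\sum_{C\ni x}|C|=k+O(1),\qquad (A^2)_{xy}=\sum_{C\ni x,y}|C|+O(1).
\end{equation}

Proposition~\ref{prop:special}(iii) can fail if the number of eigenvalues is unbounded. Take a large connected $5$-regular bipartite Ramanujan graph \cite{MSS} and turn both of its sides into cliques. The result is co-edge-regular with $c=10$ and $\lmin\geq-5$, while $S$ has the eigenvalue $-6$.

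\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{assumption}\label{ass:four}
In addition to Assumption~\ref{ass:seq}, the graph $\G$ is co-edge-regular and has exactly four distinct eigenvalues $k>\theta_1>\theta_2>\theta_3$.
\end{assumption}

Let $E_j$ be the orthogonal projection onto the eigenspace of $\theta_j$, and let $U$ be the column space of $N$. There are at most $\lambda n/q$ lines, so $\dim U=o(n)$.

\begin{lemma}\label{lem:four}
Under Assumption~\ref{ass:four}, the following hold.
\begin{enumerate}
\item Every polynomial in $A$ is constant on the diagonal and constant on nonadjacent pairs.
\item All vertices lie on the same number $r$ of lines. In particular, $\one\in U$.
\item $\theta_1\geq k/\lambda-O(1)$, and $S$ has at most two distinct eigenvalues.
\item If all lines have size at least $\delta k$ for a fixed $\delta>0$, then $N^{\mathsf T}N$ has only $O(1)$ eigenvalues below $\delta k/2$, counted with multiplicity.
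\end{enumerate}
\end{lemma}

\begin{proof}
(i) The product $\prod_{j=1}^3(A-\theta_jI)$ is a multiple of $J$, so every polynomial in $A$ is a linear combination of $I$, $A$, $A^2$ and $J$.

(ii) The matrix $AF$ has constant diagonal by (i), and the integer $S_{xx}$ equals $(AF)_{xx}+o(1)$.

(iii) By \eqref{eq:sizes}, each vertex lies on a line of size at least $k/\lambda-O(1)$. As $\G$ is not complete, there are two such lines. They share at most $c$ vertices, so the second largest eigenvalue of $P$ is at least $k/\lambda-O(1)$. The same holds for $A=P+S$. Thus $\theta_1$ is large, and Proposition~\ref{prop:special}(iii) applies.

(iv) Let $M$ be the off-diagonal part of $N^{\mathsf T}N$. Since $\G$ has diameter two, $\tr M^2\leq cr^2n=O(k^2)$. A unit eigenvector $\mathbf v$ of $N^{\mathsf T}N$ with eigenvalue below $\delta k/2$ has $\|M\mathbf v\|\geq\delta k/2$. Summing $\|M\mathbf v\|^2$ over an orthonormal set of such vectors proves the claim.
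\end{proof}

We may take $r$ to be constant along the sequence. There are three cases.

\subsection{The case \texorpdfstring{$r=1$}{r=1}}

\begin{proposition}\label{prop:r1}
Under Assumption~\ref{ass:four}, if $r=1$, then $\G$ is a grid.
\end{proposition}

\begin{proof}
The lines partition the vertex set, and $S+I$ is the adjacency matrix of the graph formed by the edges between different lines. This graph has at most two distinct eigenvalues, so its components are cliques. Each component meets each line at most once. It suffices to show that each component meets each line.

Suppose that a vertex $x$ on a line $C$ has no neighbor on another line $D$. For $y\in D$, every common neighbor of $x$ and $y$ then lies on $C$. Hence $c=1$, and each $y\in D$ has a unique neighbor $y^*$ on $C$. For distinct $y_1,y_2\in D$, the nonadjacent vertices $y_1^*$ and $y_2$ have the two common neighbors $y_1$ and $y_2^*$. This is a contradiction.
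\end{proof}

\subsection{The case where \texorpdfstring{$r\geq2$ and $\theta_2$}{r>1 and theta2} is small}

\begin{lemma}\label{lem:support}
Under Assumption~\ref{ass:four}, let $r\geq2$ and let $\theta_2$ be small. Then $k=o(n)$, every line has size $k/r+o(k)$, and $S\one_D$ is supported on $D$ for every line $D$.
\end{lemma}

\begin{proof}
Proposition~\ref{prop:special}(i) says that $kJ/n+\theta_1E_1=P+o(1)$. Hence
\[
A^2=\frac{k^2}{n}J+\theta_1^2E_1+O(1)=\theta_1P+\frac{k(k-\theta_1)}{n}J+o(k).
\]
A nonadjacent pair shows that $k-\theta_1=o(n)$, and so
\begin{equation}\label{eq:A2}
A^2=\theta_1P+o(k).
\end{equation}
The diagonal gives $\theta_1=k/r+o(k)$. As $r\geq2$, it follows that $k=o(n)$. Every line $C$ contains two vertices $x,y$ with $P_{xy}=1$. For this pair, \eqref{eq:sizes} and \eqref{eq:A2} give $|C|=k/r+o(k)$.

Let $x,y$ be a nonadjacent pair. Only their $c$ common neighbors contribute to the $xy$-entries of $(A^2-cJ)A$ and $PA$. So \eqref{eq:A2} yields
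\[
(A^3)_{xy}-ck=\theta_1(PA)_{xy}+o(k).
\]
The left side does not depend on the pair, by Lemma~\ref{lem:four}(i). The integer $(PA)_{xy}$ is therefore independent of the pair, and so is $(SA)_{xy}=c-(PA)_{xy}$. A row of $SA$ has only $O(k)=o(n)$ nonzero entries. Thus $SA$ vanishes on nonadjacent pairs.

Now let $x\notin D$. By Lemma~\ref{lem:lines}(i), some $y\in D\setminus B(x)$ has no neighbor in $B(x)\setminus D$. Then $x,y$ is a nonadjacent pair, and $(S\one_D)_x=(SA)_{xy}=0$.
\end{proof}

\begin{lemma}\label{lem:R}
Under the hypotheses of Lemma~\ref{lem:support}, let $-m$ be the smallest eigenvalue of $S$, and put $R=-S-I$. Then $m$ is an integer with $r\leq m\leq\lambda$, and
\[
R^2=(m-1)R,\qquad RN=(m-1)N.
\]
\end{lemma}

\begin{proof}
This is clear if $S=-rI$. Otherwise $S$ has exactly two eigenvalues $\eta$ and $-m$, with $\eta>-r>-m\geq-\lambda$. Then $(S^2)_{xx}=\eta m-r(\eta-m)$ for all $x$.

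Put $\sigma(x)=(S\one)_x$. Since $r\one=\sum_D\one_D$, Lemma~\ref{lem:support} gives
\begin{equation}\label{eq:SP}
r\sigma(x)=\sum_{D\ni x}(S\one_D)_x=(SP)_{xx}.
\end{equation}
As $\tau(x,D)\geq r$, \eqref{eq:tau} and \eqref{eq:SP} show that $\sigma(x)\leq-r$.

The product $S_{xy}(S_{xy}+P_{xy}-1)$ is $0$ for $y\neq x$ and is $r$ for $y=x$. Summing over $y$ and using \eqref{eq:SP}, we find
\begin{equation}\label{eq:sigma}
\eta m-r(\eta-m)+(r-1)\sigma(x)=r.
\end{equation}
So $\sigma$ is constant, and is therefore an eigenvalue of $S$. Since $\sigma\leq-r$, we have $\sigma=-m$, and $m$ is an integer. Now \eqref{eq:sigma} reads $(\eta+1)(m-r)=0$. Hence $\eta=-1$ and $R^2=(m-1)R$.

Finally, \eqref{eq:SP} gives $\tr N^{\mathsf T}(S+mI)N=nr(\sigma+m)=0$. Since $S+mI$ is positive semidefinite, $(S+mI)N=0$.
\end{proof}

\begin{proposition}\label{prop:small}
Under Assumption~\ref{ass:four}, if $r\geq2$ and $\theta_2$ is small, then $\G$ is twisted geometric of type $(m,r,\varphi)$ with $m\leq\lambda$.
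\end{proposition}

\begin{proof}
By Lemma~\ref{lem:R}, $A$ acts as $P-mI$ on $U$, where its eigenvalues exceed $-m$. On $U^\perp$ it acts as $-I-R$, with eigenvalue $-1$ on $\ker R$ and $-m$ on the rest. Since $\rank R=n(r-1)/(m-1)>\dim U$, we have $\theta_3=-m$. If $\ker R\neq0$, then $\theta_2=-1$. In either case,
\[
Q:=E_2-\Bigl(I-\frac{R}{m-1}\Bigr)
\]
is the orthogonal projection onto the space of $\theta_2$-eigenvectors in $U$. Let $t$ be its rank. We claim that $t=0$.

The bounded positive number $\theta_2+m$ has multiplicity $t$ as an eigenvalue of $P$, and hence of $N^{\mathsf T}N$. Lemmas~\ref{lem:four}(iv) and~\ref{lem:support} give $t=O(1)$. By Lemma~\ref{lem:four}(i), $Q$ has constant diagonal $t/n$, so all its entries have absolute value at most $t/n$. Moreover, $Q$ is constant on nonadjacent pairs. As $Q\one=0$, this constant has absolute value at most $\frac{k+1}{n-k-1}\cdot\frac tn$. Therefore
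\[
\frac tn=\sum_yQ_{xy}^2\leq\frac{t^2}{n^2}\Bigl(k+1+\frac{(k+1)^2}{n-k-1}\Bigr)=\frac{t^2}{n}\cdot\frac{k+1}{n-k-1}.
\]
Since $k=o(n)$ and $t=O(1)$, this forces $t=0$.

As $E_2\neq0$, we conclude that $R\neq(m-1)I$, so $m>r$. Also, $A$ has only the eigenvalues $k$ and $\theta_1$ on $U$. Thus, for every line $C$,
\[
(A-\theta_1I)\one_C=\frac{(k-\theta_1)|C|}{n}\,\one.
\]
At a vertex of $C$, this equation determines $|C|$, so all lines have the same size $\ell$. At a vertex outside $C$, it shows that $\varphi(x,C)=(k-\theta_1)\ell/n$ is a positive constant, which is at most $c<\ell$. All conditions of Definition~\ref{def:twisted} hold.
\end{proof}

\subsection{The case where \texorpdfstring{$r\geq2$ and $\theta_2$}{r>1 and theta2} is large}

Here $S=-rI$ by Proposition~\ref{prop:special}(iii). So every edge lies on exactly one line, and $\theta_3=-r$ because $\dim U<n$. The eigenvalues of $P=A+rI$ on $U$ are $k+r$, $\xi_1:=\theta_1+r$ and $\xi_2:=\theta_2+r$. All three tend to infinity.

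\begin{lemma}\label{lem:Z}
Under Assumption~\ref{ass:four}, let $r\geq2$ and let $\theta_2$ be large. Then there are numbers $z_C=|C|+O(1)$, indexed by the lines, such that
\[
Z:=P^2-cJ=N\diag(z_C)N^{\mathsf T}.
\]
\end{lemma}

\begin{proof}
The vector $Z\mathbf e_x$ lies in $U$ and is supported on the union of the lines through $x$. Write it as $\mathbf f+\sum_{C\ni x}z_{x,C}\one_C$, where $\mathbf f$ is orthogonal to $\one_C$ for all $C\ni x$. Any line not through $x$ meets the support of $\mathbf f$ in at most $r$ vertices. Hence
\[
(\mathbf f,P\mathbf f)=\sum_D(\mathbf f,\one_D)^2\leq r\sum_D\sum_{y\in D}\mathbf f_y^2=r^2\|\mathbf f\|^2.
\]
Since $\mathbf f\in U$ and $\xi_2>r^2$, we get $\mathbf f=0$. Thus $Z_{xy}=z_{x,C}$ for distinct $x,y\in C$. By the symmetry of $Z$, the number $z_C:=z_{x,C}$ does not depend on $x$. The estimate follows from \eqref{eq:sizes}.
\end{proof}

\begin{lemma}\label{lem:regular}
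Under the hypotheses of Lemma~\ref{lem:Z}, the number $\varphi(x,C)$ does not depend on the vertex $x\notin C$.
\end{lemma}

\begin{proof}
Put $w_C=\xi_1+\xi_2-z_C$ and $h_C=(z_C-\xi_1)(z_C-\xi_2)=\xi_1\xi_2-z_Cw_C$. The vector $(P-\xi_1I)(P-\xi_2I)\one_C$ is constant. By Lemma~\ref{lem:Z}, there is a number $\gamma_C$ with
\[
N\diag(w_D)N^{\mathsf T}\one_C-\xi_1\xi_2\one_C=\gamma_C\one.
\]
At a vertex $x\notin C$ this reads
\begin{equation}\label{eq:gamma}
\gamma_C=\sum_{D\ni x,\ D\cap C\neq\varnothing}w_D,
\end{equation}
where the sum has $\varphi(x,C)$ terms. In particular, $\gamma_C=O(k)$. At a vertex of $C$ it then gives $h_C=O(k)$. Recall that $\xi_1\geq k/\lambda-O(1)$. We may assume that $\xi_2/\xi_1$ tends to a limit $\alpha\in[0,1]$.

If $\alpha=1$, then $h_D=O(k)$ gives $z_D=\xi_1+o(k)$ and $w_D=\xi_1+o(k)$ for all $D$. So $\gamma_C$ determines the number of terms in \eqref{eq:gamma}.

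If $\alpha<1$, then each $z_D$, and hence each $w_D$, equals $\xi_1+O(1)$ or $\xi_2+O(1)$. When $\alpha=0$, we have $\xi_2=o(\xi_1)$ and $\xi_2\to\infty$. So $\gamma_C$ determines the number of terms of each kind in \eqref{eq:gamma}.

It remains to treat $0<\alpha<1$. All lines now have size at least $\delta k$ for a fixed $\delta>0$, so $\dim\ker N=O(1)$ by Lemma~\ref{lem:four}(iv). Put $Y=PN-N\diag(z_C)$. Then $YN^{\mathsf T}=cJ$, so any two rows of $Y$ differ by a vector of $\ker N$. Hence $\rank Y=O(1)$. Modulo multiples of $J$, we have $PZ=ZP\equiv P^3\equiv(\xi_1+\xi_2)Z-\xi_1\xi_2P$, and therefore
\begin{equation}\label{eq:YY}
YY^{\mathsf T}=P^3-PZ-ZP+N\diag(z_C^2)N^{\mathsf T}\equiv N\diag(h_C)N^{\mathsf T}.
\end{equation}
So the matrix on the right has bounded rank.

Call a line $C$ \emph{exceptional} if $h_C\neq0$. Given a fixed number $t$ of exceptional lines $C_1,\dots,C_t$, we can greedily choose distinct vertices $x_j,y_j\in C_j$ such that vertices chosen for different lines form nonadjacent pairs. The rows $x_i$ and columns $y_j$ of $N\diag(h_C)N^{\mathsf T}$ form a nonsingular diagonal matrix. Hence there are only $O(1)$ exceptional lines.

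Suppose that $C$ is exceptional. Choose $x\in C$ on no other exceptional line. On a second line through $x$, choose $x'$ on no exceptional line at all. Since $Z$ has constant diagonal, $\sum_{D\ni x}z_D=\sum_{D\ni x'}z_D$. This shows that $z_C\in\xi_2+(\xi_1-\xi_2)\mathbb Z$. But $z_C$ is within $O(1)$ of $\xi_1$ or $\xi_2$, so $h_C=0$, a contradiction.

By \eqref{eq:YY}, $YY^{\mathsf T}$ is now a multiple of $J$, so all rows of $Y$ are equal. Since $Y_{xC}=\varphi(x,C)$ for $x\notin C$, the lemma follows.
\end{proof}

The final step is close to the treatment of two partial geometries in \cite{O}.

\begin{proposition}\label{prop:large}
Under Assumption~\ref{ass:four}, if $r\geq2$ and $\theta_2$ is large, then $\G$ is a grid or a resolved Steiner graph.
\end{proposition}

\begin{proof}
Let $\varphi_C$ be the constant of Lemma~\ref{lem:regular}. Then $A\one_C=\theta\one_C+\varphi_C\one$ with $\theta=|C|-1-\varphi_C$. So $\one_C-\frac{|C|}{n}\one\in U$ is an eigenvector, and $\theta=\theta_j$ for some $j\in\{1,2\}$. We say that $C$ has class $j$. Both classes occur, because the vectors $\one_C$ span $U$.

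Summing coordinates gives $k|C|=\theta_j|C|+\varphi_Cn$. So the lines of class $j$ have size $\ell_j=n(\theta_j+1)/(n-k+\theta_j)$, and $\ell_1>\ell_2$. By orthogonality of eigenvectors, two lines of different classes share $\ell_1\ell_2/n$ vertices. Hence they share exactly one vertex, and $n=\ell_1\ell_2$.

Let a vertex lie on $r_j$ lines of class $j$. The equations $r_1+r_2=r$ and $r_1\ell_1+r_2\ell_2=k+r$ show that $r_j$ does not depend on the vertex. For $C$ of class $j$ and $x\notin C$, exactly $\alpha_j:=\varphi_C-r_{3-j}$ lines of class $j$ through $x$ meet $C$. Double counting gives $(n-\ell_j)\alpha_j=\ell_j(r_j-1)(\ell_j-1)$, that is,
\begin{equation}\label{eq:alpha}
\alpha_j(\ell_{3-j}-1)=(r_j-1)(\ell_j-1).
\end{equation}

Suppose that $r_j\geq2$. Then $\alpha_j\geq1$, and the lines of class $j$ form a partial geometry. By \cite{Bose}, its point graph is strongly regular with smallest eigenvalue $-r_j$, and nonadjacent vertices in it have $r_j\alpha_j$ common neighbors. Its valency tends to infinity, so Theorem~\ref{thm:neumaier} gives $\alpha_j\in\{r_j-1,r_j\}$. Since $\ell_1>\ell_2$, \eqref{eq:alpha} forces $j=1$ and $\alpha_1=r_1$.

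Thus $r_2=1$. If also $r_1=1$, then $\G$ is a grid. Otherwise $\alpha_1=r_1$, so any two lines of class $1$ meet. Taking these lines as points and the vertices as blocks gives a Steiner $2$-design. The lines of class $2$ form a resolution of it, and $\G$ is the corresponding resolved Steiner graph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that there is a sequence of counterexamples with $k\to\infty$. If infinitely many of them have $n-k-1>\frac{(\lambda-1)^2}{4}+1$, then a subsequence satisfies Assumption~\ref{ass:four}. Propositions~\ref{prop:r1}, \ref{prop:small} and~\ref{prop:large}, together with Lemma~\ref{lem:twisted}, give a contradiction.

So the complement $\overline\G$ has bounded valency $n-k-1$. It has at most four distinct eigenvalues, so its components have diameter at most three and bounded order. Hence $\overline\G$ is disconnected. Its valency is then one of the numbers $-1-\theta_j$, and it has exactly three distinct eigenvalues. Each component is therefore complete or strongly regular.

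All edges of $\overline\G$ lie in the same number of triangles. If one component were complete, all would be, and $\overline\G$ would have at most two eigenvalues. So all components are strongly regular with the same three eigenvalues, and hence with the same parameters. This is case (i), again a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:level}]
The graphs in cases (i)--(iii) of Theorem~\ref{thm:main} have level at most $2$. In case (iv), apply Lemma~\ref{lem:twisted}.
\end{proof}

\section{Proof of Theorem~\ref{thm:c}}\label{sec:c}

Only Assumption~\ref{ass:seq} is used in this section. Evaluating the positive semidefinite form $S+\lambda I$ at $\one_C$ and using \eqref{eq:tau}, we obtain
\begin{equation}\label{eq:mean}
\frac1{|C|}\sum_{x\in C}\tau(x,C)\leq\lambda\qquad\text{for every line }C.
\end{equation}

\subsection{The case of pairwise disjoint lines}

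The next proof adapts the count between two large cliques used in \cite{YD}.

\begin{proposition}\label{prop:disjoint}
Under Assumption~\ref{ass:seq}, if no two lines meet, then $c\leq(\lambda-1)^2+1$.
\end{proposition}

\begin{proof}
Choose two lines $C$ and $D$ joined by an edge. Let $X\subseteq C$ and $Y\subseteq D$ be the sets of endpoints of the edges between them. A vertex $x\in X$ has $O(1)$ neighbors outside $C$. So all but $O(1)$ vertices $y\in D$ are at distance two from $x$ and have no common neighbor with $x$ outside $C\cup D$. For these $y$,
\[
c=\varphi(x,D)+\varphi(y,C).
\]
Any two vertices of $X$ admit a common such $y$, so $\varphi(x,D)$ has a constant value $a$ on $X$. Likewise $\varphi(y,C)$ has a constant value $a'$ on $Y$, and $c\leq a+a'\leq aa'+1$. The edges between $X$ and $Y$ form a biregular graph, so the principal submatrix of $S$ on $X\cup Y$ has the eigenvalue $-1-\sqrt{aa'}$. Hence $aa'\leq(\lambda-1)^2$.
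\end{proof}

\subsection{The case of intersecting lines}

The lines through a vertex may have very different sizes. We deal with this by averaging logarithms over a random path, in the spirit of Alon, Hoory and Linial \cite{AHL}.

\begin{lemma}\label{lem:entropy}
Let $r\geq2$, and let $p_1,\dots,p_r$ be positive with sum $1$. Put $\gamma=1-\sum_ip_i^2$ and $\pi_i=p_i(1-p_i)/\gamma$. If $t_{ij}\geq1$ for all $i,j$ and $t_{ii}=1$, then
\[
\sum_{i\neq j}\frac{p_ip_j}{\gamma}\log t_{ij}-2\sum_i\pi_i\log\pi_i\leq2\sum_i\pi_i\log\sum_jt_{ij}.
\]
\end{lemma}

\begin{proof}
For $i\neq j$ we have $2(1-p_i)(1-p_j)-\gamma\geq(1-p_i-p_j)^2\geq0$, and so $p_ip_j/\gamma\leq2\pi_i\pi_j$. Since $\sum_i\pi_i=1$, the left side is at most $2\sum_i\pi_i\sum_j\pi_j\log(t_{ij}/\pi_j)$. Apply Jensen's inequality to the inner sum.
\end{proof}

\begin{proposition}\label{prop:meet}
Under Assumption~\ref{ass:seq}, if some two lines meet, then $c\leq\lambda^2$.
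\end{proposition}

\begin{proof}
Choose $(x,C,z,D,y)$ uniformly among all tuples in which $C\neq D$ are lines, $x\in C$, $z\in C\cap D$ and $y\in D$. The distribution is invariant under reversal of the tuple.

\emph{Step 1: $(x,C)$ and $(z,C)$ have nearly the same distribution.} For a vertex $u$ on a line $L$, let $w(u,L)$ be the sum of the sizes of the other lines through $u$. By \eqref{eq:sizes}, $w(u,L)=k-|L|+O(1)$. If $L$ meets another line, then one of the numbers $w(u,L)$ with $u\in L$ is at least $q$. So all of them are positive and agree up to a factor $1+o(1)$. There are $|L|\,w(u,L)$ tuples with $(z,C)=(u,L)$, and $\sum_{v\in L}w(v,L)$ tuples with $(x,C)=(u,L)$. Hence
\begin{equation}\label{eq:stationary}
\Pr[(x,C)=(u,L)]=(1+o(1))\Pr[(z,C)=(u,L)].
\end{equation}
For $u$ on at least two lines, put $\pi_u(L)=\Pr[C=L\mid z=u]$.

\emph{Step 2: the pair $x,y$ is generic.} Call the pair \emph{good} if $y$ neither belongs to nor has a neighbor in $B(x)$, and the same holds with $x$ and $y$ exchanged. Given $(x,C)$, a line $L\neq C$ is chosen as $D$ with probability
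\[
\frac{|C\cap L|\,|L|}{\sum_{v\in C}w(v,C)}\leq\frac{(1+o(1))c}{|C|}=o(1),
\]
because $|L|\leq w(v,C)$ for $v\in C\cap L$. Only $O(1)$ lines meet $B(x)$, so $D$ avoids $B(x)$ with probability $1-o(1)$. In that event only $O(1)$ vertices of $D$ have a neighbor in $B(x)$, and $y$ is uniform on $D$. By symmetry, the pair is good with probability $1-o(1)$.

A good pair that occurs in a tuple is at distance two. Each of its common neighbors $u$ lies outside $B(x)\cup B(y)$, so $P_{xu}=P_{uy}=1$. Thus the pair occurs in exactly $c$ tuples.

\emph{Step 3: averaging.} Consider the nonnegative random variable
\[
W=\log\frac{|C\cap D|}{\pi_x(C)\,\pi_y(D)}.
\]
Conditional on a good pair $x,y$,
\[
\E[e^{-W}\mid x,y]=\frac1c\sum_{\substack{L\ni x,\ L'\ni y\\ L\cap L'\neq\varnothing}}\pi_x(L)\,\pi_y(L')\leq\frac1c.
\]
By Jensen's inequality and Step 2, $\E W\geq(1-o(1))\log c$.

We have $0\leq\E[-\log\pi_z(C)]\leq\log\lambda$. So \eqref{eq:stationary} and reversal give
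\[
\E W=\E\bigl[\log|C\cap D|-2\log\pi_z(C)\bigr]+o(1).
\]
Condition on $z$, and let $L_1,\dots,L_r$ be the lines through $z$. Apply Lemma~\ref{lem:entropy} with $p_i$ proportional to $|L_i|$, and with $t_{ij}=|L_i\cap L_j|$ for $i\neq j$. Here $(C,D)=(L_i,L_j)$ has probability $p_ip_j/\gamma$, so $\pi_i=\pi_z(L_i)$. Also $\sum_jt_{ij}=\tau(z,L_i)$. We obtain
\[
\log c\leq2\,\E\log\tau(z,C)+o(1)\leq2\log\E\,\tau(z,C)+o(1).
\]
Given $C$, the vertex $x$ is uniform on $C$. Therefore \eqref{eq:stationary} and \eqref{eq:mean} give $\E\,\tau(z,C)\leq(1+o(1))\lambda$. Since $c$ is constant, $c\leq\lambda^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:c}]
A sequence of counterexamples with $k\to\infty$ would satisfy Assumption~\ref{ass:seq} and have $c>\lambda^2$. On a subsequence, this contradicts Proposition~\ref{prop:disjoint} or Proposition~\ref{prop:meet}.
\end{proof}

\section{Proof of Theorem~\ref{thm:example}}\label{sec:example}

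As in the twisted Latin square graphs of \cite{GK}, we place a small clique over each entry of an orthogonal array. Here three arrays are glued in a cycle.

Let $f_1,\dots,f_4$ be pairwise linearly independent linear forms on $\mathbb F_h^2$. They exist because $h\geq3$. The vertex set is $\mathbb Z_3\times\mathbb F_h^2\times\mathbb Z_2^2$, and the lines are labeled by $\mathbb Z_3\times\{+,-\}\times\mathbb F_h\times\mathbb Z_2$. The vertex $(i,u,a,b)$ lies on the four lines
\[
(i,+,f_1(u),a),\quad(i,-,f_2(u),a),\quad(i+1,+,f_3(u),b),\quad(i+1,-,f_4(u),b+1).
\]
A \emph{cell} consists of the four vertices with given $i$ and $u$. Two distinct vertices of $\G$ are adjacent if they lie on a common line or in a common cell.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Each line has $4h$ vertices. Two distinct lines intersect as follows.
\begin{itemize}
\item If their first coordinates differ, they share exactly one vertex.
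\item If they have the same first coordinate and the same sign, they are disjoint.
\item If they have the same first coordinate $i$ and opposite signs, they share exactly two vertices, and these lie in one cell. That cell has first coordinate $i$ if the last coordinates of the two lines agree, and $i-1$ otherwise.
\end{itemize}
In particular, vertices in different cells lie on at most one common line. So $R=NN^{\mathsf T}-A-I$ is block diagonal with respect to the cells.

Two distinct vertices of a cell lie on two common lines if they agree in $a$ or in $b$, and on none otherwise. Each block of $R$ is therefore $4I-\mathbf s\mathbf s^{\mathsf T}$, where $\mathbf s_{(a,b)}=(-1)^{a+b}$. This gives $R^2=4R$. A line meets a cell in no vertex or in two vertices at which $\mathbf s$ has opposite signs, so $RN=4N$.

Let $x$ be a vertex outside a line $C$. Since $AN=NN^{\mathsf T}N-5N$, the number of neighbors of $x$ on $C$ is $\sum_{D\ni x}|C\cap D|$. By the list above, this sum is $1+1+1+1$ or $0+2+1+1$. Hence $\G$ is twisted geometric of type $(5,4,4)$, and Lemma~\ref{lem:twisted} gives its parameters.

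Edges lie on $0$, $1$ or $2$ lines, and all three values occur. So $\G$ has level $3$ by \eqref{eq:quadratic}. It is therefore not strongly regular, and it has exactly four distinct eigenvalues. The multiplicity of $-1$ is $n/4$ by Lemma~\ref{lem:twisted}(ii). In an $s$-clique extension on $n$ vertices with $s\geq2$, that multiplicity is at least $n(s-1)/s\geq n/2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHL} N.~Alon, S.~Hoory and N.~Linial, The Moore bound for irregular graphs, \emph{Graphs Combin.} 18 (2002), 53--57.

\bibitem{Bose} R.~C.~Bose, Strongly regular graphs, partial geometries and partially balanced designs, \emph{Pacific J. Math.} 13 (1963), 389--419.

\bibitem{DGK} E.~R.~van Dam, H.-J.~Ge and J.~H.~Koolen, Co-edge-regular graphs with four eigenvalues and unbounded coherent rank, arXiv:2606.19981.

\bibitem{GK} H.-J.~Ge and J.~H.~Koolen, On co-edge-regular graphs with 4 distinct eigenvalues, arXiv:2503.12025.

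\bibitem{HT} W.~H.~Haemers and V.~D.~Tonchev, Spreads in strongly regular graphs, \emph{Des. Codes Cryptogr.} 8 (1996), 145--157.

\bibitem{HKR} S.~Hayat, J.~H.~Koolen and M.~Riaz, A spectral characterization of the $s$-clique extension of the square grid graphs, arXiv:1806.03593.

\bibitem{KKY} H.~K.~Kim, J.~H.~Koolen and J.~Y.~Yang, A structure theory for graphs with fixed smallest eigenvalue, \emph{Linear Algebra Appl.} 504 (2016), 1--13.

\bibitem{KGLY} J.~H.~Koolen, H.-J.~Ge, C.~Lv and Q.~Yang, A Bose--Laskar--Hoffman theory for $\mu$-bounded graphs with fixed smallest eigenvalue, \emph{European J. Combin.} 136 (2026), 104378.

\bibitem{KGYY} J.~H.~Koolen, B.~Gebremichel, J.~Y.~Yang and Q.~Yang, Sesqui-regular graphs with fixed smallest eigenvalue, arXiv:1904.01274.

\bibitem{KYY} J.~H.~Koolen, J.~Y.~Yang and Q.~Yang, On graphs with smallest eigenvalue at least $-3$ and their lattices, \emph{Adv. Math.} 338 (2018), 847--864.

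\bibitem{MSS} A.~W.~Marcus, D.~A.~Spielman and N.~Srivastava, Interlacing families I: Bipartite Ramanujan graphs of all degrees, \emph{Ann. of Math.} 182 (2015), 307--325.

\bibitem{Neu} A.~Neumaier, Strongly regular graphs with smallest eigenvalue $-m$, \emph{Arch. Math.} 33 (1979), 392--400.

\bibitem{O} S.~O, Co-edge-regular graphs with two $\lambda$-values and four distinct eigenvalues, arXiv:2611.21664.

\bibitem{TKX} Y.-Y.~Tan, J.~H.~Koolen and Z.-J.~Xia, A spectral characterization of the $s$-clique extension of the triangular graphs, arXiv:1907.13462.

\bibitem{WN} R.~Woo and A.~Neumaier, On graphs whose smallest eigenvalue is at least $-1-\sqrt2$, \emph{Linear Algebra Appl.} 226--228 (1995), 577--591.

\bibitem{YD} Q.~Yang and R.-L.~Ding, The integrability of sesqui-regular graphs with smallest eigenvalue at least $-3$, arXiv preprint, September 2026.

\bibitem{YGRYK} Q.~Yang, B.~Gebremichel, M.~U.~Rehman, J.~Y.~Yang and J.~H.~Koolen, Sesqui-regular graphs with smallest eigenvalue at least $-3$, arXiv:2109.03491.

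\end{thebibliography}
\end{document}
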